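\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.3in]{geometry}

\newcommand{\BA}{\mathbf{A}}
\newcommand{\BF}{\mathbf{F}}
\newcommand{\BJ}{\mathbf{J}}
\newcommand{\Bk}{\mathbf{k}}
\newcommand{\Bx}{\mathbf{x}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{hypo}[thm]{Hypothesis}

\begin{document}

\title[Acousto-electric Source Recovery by Projection]
{Acousto-electric Source Recovery by Orthogonal Projection}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Li, Schotland, Yang and Zhong that
acoustic modulation determines a current source uniquely and with Lipschitz
stability. The map from the source to the internal data is $\beta P-I$, where
$P$ is an orthogonal projection. Its inverse is the same map with $\beta$
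replaced by $\beta/(\beta-1)$, and the theorem follows with a smaller constant.
We also construct the auxiliary solutions needed to obtain the internal data,
using absolutely convergent Fourier series.
\end{abstract}

\maketitle

\section{Introduction}

Electrical activity in the brain or the heart is usually observed through the
voltage it produces on the surface of the body. This voltage does not determine
the underlying current. A compactly supported current without divergence, for
example, produces no voltage at all. Hybrid imaging methods address such losses
of information by coupling the measured field to a second one, so that boundary
data are converted into internal data~\cite{AC,Bal}.

Li, Schotland, Yang and Zhong~\cite{LSYZ} applied this idea to current sources,
and later extended it to the Maxwell equations~\cite{LSYZ2}. In their model,
modulation by an acoustic wave gives access to the field
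$\BA=\beta\sigma_0\nabla u_0-\BJ_0$. Here $\BJ_0$ is the source, $u_0$ is its
potential, $\sigma_0$ is the conductivity and $\beta\neq1$ is a coupling
constant. Their main theorem \cite[Theorem~4]{LSYZ} states that $\BJ_0$ is
recovered from $\BA$ with the $L^2$ Lipschitz constant
\begin{equation}\label{eq:old}
1+\frac{|\beta|}{|\beta-1|}\,\frac{K_2}{K_1},
\end{equation}
where $K_1$ and $K_2$ are lower and upper bounds for $\sigma_0$. They take the
divergence of $\BA$, derive a second Neumann problem for the potential, estimate
its solution, and substitute back. To obtain $\BA$ itself they use $n$ auxiliary
solutions with independent gradients. For regular $\sigma_0$ these come from a
quoted $C^1$ estimate for complex geometrical optics solutions. Estimates of that
kind are derived in \cite[Section~3.1]{BU} from the weighted inequality of
Sylvester and Uhlmann~\cite{SU}, a product estimate in weighted Sobolev spaces,
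and elliptic regularity.

Here we simplify both parts. The main theorem reduces to the identity
\[
(\beta'P-I)(\beta P-I)=I,\qquad \beta'=\frac{\beta}{\beta-1},
\]
which holds for every projection $P$. The data are not differentiated, no second
boundary value problem has to be analyzed, and $K_2/K_1$ in \eqref{eq:old} is
replaced by its square root. The auxiliary solutions are obtained from two lower
bounds for a quadratic polynomial and a geometric series. Weighted spaces and
elliptic regularity are not needed, and even and odd dimensions are treated
together.

The tools are classical. The view of a boundary value problem as an orthogonal
projection goes back at least to Weyl~\cite{Weyl}. The associated Helmholtz
decomposition is familiar in hybrid imaging~\cite{ABM} and in inverse source
problems~\cite{BHV}. The exponential ansatz for the auxiliary solutions is that
of~\cite{SU}, and the use of a shifted lattice to avoid the zeros of the symbol
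is due to H\"ahner~\cite{Hahner}. Our contribution is to invert the
acousto-electric map algebraically, and to run H\"ahner's argument with summable
coefficients, which gives the required $C^1$ bounds directly.

Section~2 recalls the model and relates the internal data to the measurements.
Section~3 contains the results. The proof of the main one,
Theorem~\ref{thm:main}, uses only the definitions \eqref{eq:weak} and
\eqref{eq:A}. Section~4 tests the result on explicit sources, and Section~5
closes with some comments.

\section{Acousto-electric effect}

We use the model of~\cite{LSYZ}. A standing acoustic wave with profile
$m(\Bx)=\cos(\Bk\cdot\Bx+\varphi)$ and small amplitude $\epsilon$ changes the
source and the conductivity to
\[
\BJ_\epsilon=(1+\epsilon m)\BJ_0,\qquad
\sigma_\epsilon=(1+\epsilon\beta m)\sigma_0,
\]
where $\beta$ is a known real number. Our standing assumptions are:
\begin{enumerate}
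\item[(A-1)] $\Omega\subset\mathbb R^n$, $n\ge2$, is a bounded connected open set
with $C^2$ boundary.
\item[(A-2)] $\sigma_0$ is a known measurable function with
$0<K_1\le\sigma_0\le K_2$.
\item[(A-3)] $\BJ_0\in(L^2(\Omega))^n$.
\end{enumerate}
We write $\|\cdot\|$ for the $L^2(\Omega)$ norm of a function or a vector field.
The potential $u_\epsilon\in H^1(\Omega)$ is defined, up to a constant, by
\begin{equation}\label{eq:weak}
\int_\Omega(\BJ_\epsilon-\sigma_\epsilon\nabla u_\epsilon)\cdot\nabla\phi\,dx=0
\qquad\text{for all }\phi\in H^1(\Omega).
\end{equation}
For the compactly supported sources of~\cite{LSYZ}, this is the weak form of
$\nabla\cdot\sigma_\epsilon\nabla u_\epsilon=\nabla\cdot\BJ_\epsilon$ with zero
Neumann data. We set
\begin{equation}\label{eq:A}
\BA=\beta\sigma_0\nabla u_0-\BJ_0 .
\end{equation}

For completeness, we recall how $\BA$ enters the measurements. Let
$v_j\in H^1(\Omega)$ be weak solutions, possibly complex, of the auxiliary
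equation
\begin{equation}\label{eq:aux}
\nabla\cdot\sigma_0\nabla v_j=0\quad\text{in }\Omega .
\end{equation}
By \eqref{eq:aux}, the number
$\Sigma^{(j)}_\epsilon=\int_\Omega\sigma_0\nabla u_\epsilon\cdot\nabla v_j\,dx$
depends on $u_\epsilon$ only through its boundary values, so it is measured.
Subtracting from \eqref{eq:weak} the same equation at $\epsilon=0$ gives
\[
\int_\Omega\sigma_\epsilon\nabla(u_\epsilon-u_0)\cdot\nabla\phi\,dx
=-\epsilon\int_\Omega m\,\BA\cdot\nabla\phi\,dx .
\]
The choice $\phi=\overline{u_\epsilon-u_0}$ shows that
$\|\nabla(u_\epsilon-u_0)\|=O(\epsilon)$. The choice $\phi=v_j$ then yields
\begin{equation}\label{eq:H}
-\frac{d\Sigma^{(j)}_\epsilon}{d\epsilon}\bigg|_{\epsilon=0}
=\int_\Omega H_j\cos(\Bk\cdot\Bx+\varphi)\,dx,
\qquad H_j:=\BA\cdot\nabla v_j .
\end{equation}
With $\varphi\in\{0,\pi/2\}$ and $\Bk\in\mathbb R^n$, the measurements therefore
give the Fourier transform of the internal functional $H_j$, and hence $H_j$
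itself.

\section{Inverse Problem}

We must pass from the $H_j$ to $\BA$, and then from $\BA$ to $\BJ_0$. The first
step, and only that step, uses the following condition from~\cite{LSYZ}.

\begin{hypo}\label{hyp}
Equation \eqref{eq:aux} has solutions $v_1,\dots,v_n\in C^1(\overline\Omega)$ for
which the matrix $V=[\nabla v_1,\dots,\nabla v_n]$ is invertible at each point of
$\overline\Omega$.
\end{hypo}

The next statement is \cite[Proposition~3]{LSYZ}. Its proof uses the following
standard facts~\cite{Taylor}. For $r>n/2$, the space $H^r(\Omega)$ is a
subalgebra of $C(\overline\Omega)$, it is preserved by composition with smooth
functions, and its elements extend to $H^r(\mathbb R^n)$.

\begin{prop}\label{prop:frame}
If $\sigma_0\in H^{n/2+2+s}(\Omega)$ with $s>0$, then Hypothesis~\ref{hyp} holds.
\end{prop}

\begin{proof}
After a dilation, $\overline\Omega\subset Q=(-\pi,\pi)^n$. Put
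$a=\sqrt{\sigma_0}\in C^2(\overline\Omega)$, and extend $q=\Delta a/a$ to an
$H^{n/2+s}$ function with compact support in $Q$. Let $W$ be the Banach space of
functions on $Q$ of the form
\[
f=\sum_{\xi\in\mathbb Z^n+e_1/2}f_\xi\,e^{i\xi\cdot\Bx},
\qquad \|f\|_W=\sum_\xi|f_\xi|<\infty .
\]
By the Cauchy--Schwarz inequality, the ordinary Fourier coefficients of
$qe^{-ix_1/2}$ and of $q$ are summable. Thus $q\in W$, and multiplication by $q$
is bounded on $W$.

Let $\tau\ge1$ and $\zeta=e_1+i\eta$, where $\eta\perp e_1$ is a real unit
vector, so that $\zeta\cdot\zeta=0$. The operator
$L=\Delta+2\tau\zeta\cdot\nabla$ multiplies $e^{i\xi\cdot\Bx}$ by
$p(\xi)=-|\xi|^2-2\tau\eta\cdot\xi+2i\tau\xi_1$. On the shifted lattice,
\begin{equation}\label{eq:symbol}
|p(\xi)|\ge\tau,\qquad |p(\xi)|\ge|\xi|/3 .
\end{equation}
The first bound holds because $|\xi_1|\ge1/2$. It implies the second when
$|\xi|\le3\tau$, and otherwise $|p(\xi)|\ge|\xi|(|\xi|-2\tau)\ge|\xi|$. Dividing
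coefficients by $p(\xi)$ therefore defines a right inverse $G$ of $L$, in the
sense of distributions, with $Gf\in C^1$ and
\[
\sup|Gf|\le\|Gf\|_W\le\tau^{-1}\|f\|_W,\qquad \sup|\nabla Gf|\le3\|f\|_W .
\]
For large $\tau$ the operator $qG$ has norm at most $1/2$ on $W$. Then
$\psi=G\sum_{l\ge0}(qG)^lq$ solves $L\psi=q(1+\psi)$, with $\psi=O(\tau^{-1})$
and $\nabla\psi=O(1)$ uniformly on $Q$.

It follows that $w=e^{\tau\zeta\cdot\Bx}(1+\psi)$ satisfies $\Delta w=qw$. The
function $v=w/a\in C^1(\overline\Omega)$ solves \eqref{eq:aux}, since
$\nabla\cdot\sigma_0\nabla v=a\Delta w-w\Delta a=0$. Moreover,
\[
\frac{a}{\tau}\,e^{-\tau\zeta\cdot\Bx}\,\nabla v
=(1+\psi)\Big(\zeta-\frac{\nabla a}{\tau a}\Big)+\frac{\nabla\psi}{\tau}
\longrightarrow\zeta
\]
uniformly on $\overline\Omega$ as $\tau\to\infty$. Now let $\zeta$ run through
$e_1-ie_2,\ e_1+ie_2,\ \dots,\ e_1+ie_n$. These $n$ vectors are a basis of
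$\mathbb C^n$, so for large $\tau$ the corresponding gradients are a basis at
every point.
\end{proof}

Under Hypothesis~\ref{hyp}, the definition of $H_j$ gives
\begin{equation}\label{eq:HtoA}
\BA=(V^{T})^{-1}(H_1,\dots,H_n)^T .
\end{equation}
We turn to the recovery of $\BJ_0$ from $\BA$, for which (A-1)--(A-3) suffice.
Let $P$ be the operator on $(L^2(\Omega))^n$ defined by the unmodulated forward
problem, that is, $P\BJ_0=\sigma_0\nabla u_0$.

\begin{thm}\label{thm:main}
Let $\beta\ne1$ and $\beta'=\beta/(\beta-1)$. The map $\BJ_0\mapsto\BA$ is a
bijection of $(L^2(\Omega))^n$, with inverse
\begin{equation}\label{eq:inverse}
\BJ_0=\beta'P\BA-\BA .
\end{equation}
The sources $\BJ_0,\tilde\BJ_0$ reconstructed from any two fields
$\BA,\tilde\BA\in(L^2(\Omega))^n$ satisfy
\begin{equation}\label{eq:stab}
\|\BJ_0-\tilde\BJ_0\|\le
\bigg(1+\frac{|\beta|}{|\beta-1|}\sqrt{\frac{K_2}{K_1}}\bigg)\|\BA-\tilde\BA\| .
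\end{equation}
\end{thm}

\begin{proof}
Give $(L^2(\Omega))^n$ the Hilbert norm $\|\BF\|_*=\|\sigma_0^{-1/2}\BF\|$.
At $\epsilon=0$, equation \eqref{eq:weak} says that $\BJ_0-P\BJ_0$ is orthogonal
to the subspace $\sigma_0\nabla H^1(\Omega)$, which contains $P\BJ_0$. So $P$ is
the orthogonal projection onto this subspace. Hence $P^2=P$, and
\[
\|P\BF\|\le\sqrt{K_2}\,\|P\BF\|_*\le\sqrt{K_2}\,\|\BF\|_*
\le\sqrt{K_2/K_1}\,\|\BF\| .
\]
By \eqref{eq:A}, $\BA=(\beta P-I)\BJ_0$. Since $\beta\beta'=\beta+\beta'$,
\[
(\beta'P-I)(\beta P-I)=(\beta\beta'-\beta-\beta')P+I=I .
\]
The two factors commute, so each is the inverse of the other. This proves
\eqref{eq:inverse}, and \eqref{eq:stab} follows by the triangle inequality.
\end{proof}

\begin{remark}
The procedure of~\cite{LSYZ} computes the potential $u$ of the source
$\BA/(\beta-1)$ and returns $\beta\sigma_0\nabla u-\BA$. This is
\eqref{eq:inverse}, whether the data are exact or noisy. Since $K_2/K_1\ge1$,
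the estimate \eqref{eq:stab} contains their theorem with its
constant~\eqref{eq:old}.
\end{remark}

We also recover the statement for the scalar functionals,
\cite[Corollary~5]{LSYZ}.

\begin{coro}
Let $\beta\neq1$ and assume Hypothesis~\ref{hyp}. Then the modulated boundary
measurements determine $\BJ_0$. There is a constant $C$, independent of the data,
such that the sources reconstructed from $(H_j)$ and $(\tilde H_j)$ satisfy
\[
\|\BJ_0-\tilde\BJ_0\|^2\le C\sum_{j=1}^n\|H_j-\tilde H_j\|^2 .
\]
\end{coro}

\begin{proof}
The source is determined by \eqref{eq:H}, \eqref{eq:HtoA} and
\eqref{eq:inverse}. The matrix $V^{-1}$ is continuous on $\overline\Omega$, hence
bounded, so the estimate follows from \eqref{eq:HtoA} and \eqref{eq:stab}.
\end{proof}

\section{Examples and Validation}

The forward problem can be solved exactly for two families of compactly
supported sources.

\subsection{Gradient sources}
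Let $\BJ_0=\sigma_0\nabla\phi$ with $0\neq\phi\in C_c^\infty(\Omega)$. Then
$P\BJ_0=\BJ_0$ and $\BA=(\beta-1)\BJ_0$. If $\beta=1$, then $u_\epsilon=\phi$
solves \eqref{eq:weak} for every acoustic wave, and it vanishes on
$\partial\Omega$. The condition $\beta\neq1$ is thus necessary for uniqueness,
even if all orders in $\epsilon$ are measured.

\subsection{Divergence-free sources}
Let $\BJ_0\in(C_c^\infty(\Omega))^n$ with $\nabla\cdot\BJ_0=0$. Then $P\BJ_0=0$
and $\BA=-\BJ_0$. Such a source is invisible without modulation, but it can be
read directly from $\BA$.

\subsection{The best weighted constant}
For a general source and $\beta\ne1$, the Pythagorean theorem gives
$\|\BA\|_*^2=(\beta-1)^2\|P\BJ_0\|_*^2+\|(I-P)\BJ_0\|_*^2$. Therefore
\[
\|\BJ_0\|_*\le\max\{1,|\beta-1|^{-1}\}\,\|\BA\|_* .
\]
This constant does not depend on the conductivity, and the two families above
show that it is attained.

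\section{Discussion}

The acousto-electric map multiplies the gradient part of a source by $\beta-1$
and the divergence-free part by $-1$. This accounts for uniqueness, for Lipschitz
stability, and for the exceptional value $\beta=1$. The argument requires neither
a simply connected domain nor a compactly supported source. Regularity of the
conductivity enters only in Proposition~\ref{prop:frame}, and we make no claim
that Hypothesis~\ref{hyp} holds for every measurable $\sigma_0$. Finally, the
inversion formula relies on $\beta$ being constant, as it is in~\cite{LSYZ},
since a variable coupling coefficient need not commute with $P$.

\end{document}
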